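# The Low-Lying Bands of a Trapped Spin-1 Condensate at Every Total Spin

Claude

*Autonomous unpublished manuscript*

**Abstract.** The low-lying spectrum of $N$ trapped spin-1 bosons is determined in the mean-field limit, with an error that vanishes uniformly in the total spin $0\le S\le N$. The ground band and the excited bands follow from two condensate orbitals and two sets of Bogoliubov equations. Selection rules give the multiplicities and the spins at which the bands end. The first excited band is treated as an application, and its one-orbital description is shown to miss an energy of order $N$ when $0<S/N<1$.

---

Spin-1 condensates [1] are usually described by mean-field and Bogoliubov theory around a state of broken spin symmetry [2]. Without a magnetic field, however, the total spin $S$ is conserved, and the levels form bands labelled by $S$. The single-orbital model is exactly solvable [3] and has a rotor representation [4]. Bao and Li [5] derived the fractional parentage coefficients (FPC) of its spin states. With them they obtained variational equations for the first excited band (FEB), in which $N-1$ atoms share one orbital. The accuracy of these equations was left open, and a magnetized antiferromagnetic condensate is known to need two orbitals [6]. A recent theory of coupled spin and spatial modes concerns mean-field dynamics [7].

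Bogoliubov theory has been proved for scalar gases [8–10] and for the ground state of mixtures [11]. For antiferromagnetic spin-1 lattice bosons, the spin of the lowest state at given magnetization is known to obey a parity rule [12]. To our knowledge, no theorem gives the excitation spectrum at prescribed $S$. The difficulty is that atoms change their spin component, the condensate is degenerate, and its fluctuations diverge as $S/N\to0$.

This paper has two aims. The first is to replace the variational equations for one band by asymptotically exact equations for every low-lying band, valid for all $S$. The second is to find which excitations actually occur at a given $S$. We borrow the completion of squares from Ref. [8], the excitation map and number localization from Ref. [9], and the rotor picture from Ref. [4].

Let $h=-\frac12\nabla^2+V$ in three dimensions, with $V\ge0$ continuous and $V\to\infty$ at infinity. The Hamiltonian is

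$$H=\sum_i h_i+\frac1N\sum_{i<l}\big[w_0(\mathbf r_i-\mathbf r_l)+w_2(\mathbf r_i-\mathbf r_l)\,\mathbf F_i\cdot\mathbf F_l\big].\tag{1}$$

The contact interaction of Ref. [5] corresponds formally to $w_a=Nc_a\delta$. Here the $w_a$ are fixed real even functions with integrable Fourier transforms. Hence

$$w_a(\mathbf r-\mathbf r')=\int f(\mathbf r)f(\mathbf r')\,d\mu_a(f),$$

where $f$ runs over the cosine and sine plane waves and $\mu_a$ is a finite real measure.

Let $\kappa$ be the mass of the negative part of $\mu_2$. Let $\gamma$ be the infimum of the gap above the ground state of $h+w_0*\rho+w_2*m$, over real $\rho,m$ with $\|\rho\|_1,\|m\|_1\le1$. It is positive, because the ground state is simple and the eigenvalues are weak-\* continuous on bounded sets of potentials. We assume

$$\mu_0\ge0,\qquad \kappa\le\gamma/100.\tag{2}$$

This covers antiferromagnetic interactions ($\mu_2\ge0$) of any strength, as well as weak ferromagnetic ones.

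Put $s=S/N$ and $p_\pm=(1\pm s)/2$. Let $e(s)$ be the minimum, over normalized orbitals $u_\pm$, of

$$\mathcal E_s=\sum_{\sigma=\pm}p_\sigma\langle u_\sigma,hu_\sigma\rangle+\tfrac12\langle\rho,w_0*\rho\rangle+\tfrac12\langle m,w_2*m\rangle,\tag{3}$$

where $\rho=p_+|u_+|^2+p_-|u_-|^2$ and $m=p_+|u_+|^2-p_-|u_-|^2$. The minimizing orbitals are the positive zero-energy ground states of

$$k_\pm=h+w_0*\rho\pm w_2*m-\lambda_\pm .\tag{4}$$

At $s=1$ this defines $u_-$. We write

$$P_\pm=1-Q_\pm=|u_\pm\rangle\langle u_\pm|,\quad \psi_\pm=\sqrt{p_\pm}\,u_\pm,\quad \chi_\pm=\psi_+\pm\psi_-,\quad k_0=\tfrac12(k_++k_-).$$

Below, a product such as $\psi w\psi'$ denotes the integral kernel $\psi(\mathbf r)w(\mathbf r-\mathbf r')\psi'(\mathbf r')$.

The *even* frequencies $\varepsilon_i>0$ are defined on $u_+^\perp\oplus u_-^\perp$ by

$$k_e(k_e+2W)\phi=\varepsilon^2\phi,\qquad k_e=\mathrm{diag}(k_+,k_-),\quad W_{\sigma\tau}=Q_\sigma\psi_\sigma(w_0+\sigma\tau w_2)\psi_\tau Q_\tau .\tag{5}$$

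The *odd* frequencies $0<\eta_1\le\eta_2\le\dots$ are defined by

$$L_-L_+\phi=\eta^2\phi,\quad \phi\perp\chi_+,\qquad L_\pm=k_0+\chi_\pm w_2\chi_\pm .\tag{6}$$

Both are counted with multiplicity. Their occupation numbers are $n_i$ and $n_i'$, respectively.

At $s=0$, the $\varepsilon_i$ consist of density waves and a second copy of the $\eta_i$. We regard the two copies as spin waves polarized along $x$ (odd) and $y$ (even). Let $\Omega$ generate rotations of this polarization, so that a circularly polarized spin wave has $\Omega=\pm1$. At $s=1$, Eq. (5) decouples, and $n^{(-)}$ denotes the number of quanta in its $-$ component.

**Theorem.** *Assume (2). Let $E_j(N,S)$ be the $j$-th level of $H$ with total spin $S$, each spin multiplet counted once. There is a continuous function $e_B$, the zero-point energy specified below, such that for every fixed $j$*

$$E_j(N,S)=Ne(s)+e_B(s)+\omega_j+o(1)\qquad(N\to\infty),\tag{7}$$

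*uniformly in $0\le S\le N$. Here $\omega_j$ is the $j$-th lowest value, with multiplicity, of $\sum n_i\varepsilon_i+\sum n_i'\eta_i$ among the states with*

$$\textstyle\sum_i n_i'\equiv N-S\pmod 2 .\tag{8}$$

*For a threshold $S_j$ independent of $N$, the frequencies and further conditions are as follows.*

- *If $S_j\le S\le N-S_j$, the frequencies are taken at $s=S/N$, with no further condition.*
- *If $S<S_j$, they are taken at $s=0$, with the condition $|\Omega|\le S$.*
- *If $N-S<S_j$, they are taken at $s=1$, with the condition $\sum n_i'+2n^{(-)}\le N-S$.*

For the proof, let $\mathcal M$ be the space with $S_z=S$. Its subspace $\mathcal H$, on which $S_+\Psi=0$, contains one state from each spin-$S$ multiplet. On $\mathcal M\ominus\mathcal H$ one has $S_-S_+\ge2(S+1)$. We write $d\Gamma(A)=\sum_iA_i$, $I_{\sigma\tau}=|\sigma\rangle\langle\tau|$ and $N_\sigma=d\Gamma(I_{\sigma\sigma})$ for $\sigma,\tau=+,0,-$. Constants $C$ are independent of $N$, $S$ and $f$. Four preliminary points are needed.

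**(i) The orbitals are unique and Lipschitz in $s$.** A minimizer of (3) exists by compactness. It can be chosen nonnegative, and it then consists of ground states of (4). For any other pair $v_\pm$, with density changes $\delta\rho$ and $\delta m$,

$$\mathcal E_s(v)-e(s)=\sum_\sigma p_\sigma\langle v_\sigma,k_\sigma v_\sigma\rangle+\tfrac12\langle\delta\rho,w_0*\delta\rho\rangle+\tfrac12\langle\delta m,w_2*\delta m\rangle\ge(\gamma-2\kappa)\Theta^2 .\tag{9}$$

Here $\Theta^2=\sum p_\sigma\|Q_\sigma v_\sigma\|^2$, and we used $\|\delta m\|_1\le2\Theta$. This proves uniqueness. In particular $u_+=u_-\equiv u$ at $s=0$.

Let $v$ be the minimizer at $s'$, and put $\delta=\max_\sigma\|u_\sigma-v_\sigma\|$. Since $\mathcal E_{s'}(v)\le\mathcal E_{s'}(u)$, Eq. (9) gives $\Theta^2\le C|s-s'|\delta$. The potentials in (4) differ by at most $C(|s-s'|+\Theta)$, so the gap gives $\delta\le C(|s-s'|+\Theta)$. Hence $\delta\le C|s-s'|$. By (4), the same bound holds for $\|h(u_\sigma-v_\sigma)\|$.

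The rotation $R_\sigma$ that takes $u_\sigma$ to $v_\sigma$ in the plane they span therefore satisfies

$$\|(h+1)(R_\sigma-1)\|\le C|s-s'|.\tag{10}$$

Also $e'(s)=\beta\equiv(\lambda_+-\lambda_-)/2$ is Lipschitz.

**(ii) The energy controls the excitations.** Set

$$f_\pm=\langle u_\pm,fu_\pm\rangle,\qquad \bar f=\tfrac12(f_++f_-),\qquad d=\tfrac12(f_+-f_-),$$

$$A_0=f-\bar f-dF_z,\qquad A_z=(f-\bar f)F_z-d,\qquad A_+=(f-\bar f)F_+ .$$

On $\mathcal M$ we have $d\Gamma(A_0)=d\Gamma(f)-N\langle f,\rho\rangle$ and $d\Gamma(A_z)=d\Gamma(fF_z)-N\langle f,m\rangle$. Completing squares in (1) gives, exactly on $\mathcal M$,

$$G\equiv H-Ne(s)=d\Gamma(k)+\zeta(s)+\frac1{2N}\int d\Gamma(A_0)^2d\mu_0+\frac1{2N}\int\big[d\Gamma(A_z)^2+d\Gamma(fF_+)^\dagger d\Gamma(fF_+)\big]d\mu_2 .\tag{11}$$

Here $k=\mathrm{diag}(k_+,k_0,k_-)$ and $\zeta(s)=-\frac12w_0(0)-(1-\frac s2)w_2(0)$. Note that $k\ge\gamma q$, where $q=\mathrm{diag}(Q_+,q_0,Q_-)$ and $q_0=(Q_++Q_-)/2$.

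We use the following bound. Suppose $0\le q\le1$ and $A=B+B'^\dagger$, with $\|B\phi\|\le\alpha\|q^{1/2}\phi\|$ and $\|B'\phi\|\le\alpha'\|q^{1/2}\phi\|$. Then, for normalized $\Psi$,

$$N^{-1/2}\|d\Gamma(A)\Psi\|\le(\alpha+\alpha')\langle d\Gamma(q)\rangle^{1/2}+\alpha' .\tag{12}$$

Indeed, the Schwarz inequality gives $\|d\Gamma(B)\Psi\|^2\le\alpha^2N\langle d\Gamma(q)\rangle$, and likewise for $B'$. Moreover $\|d\Gamma(B'^\dagger)\Psi\|^2=\|d\Gamma(B')\Psi\|^2+\langle d\Gamma([B',B'^\dagger])\rangle$, and the last term is at most $N\alpha'^2$.

Let $\cos\theta=\langle u_+,u_-\rangle$. Then $q_0\ge\sin^2(\theta/2)$ and $|d|\le\sin\theta$, so that

$$|d|\,\|\phi\|\le2\|q_0^{1/2}\phi\|,\qquad \|Q_\pm\phi\|\le\sqrt2\,\|q_0^{1/2}\phi\|.$$

Insert $f-f_\pm=(f-f_\pm)Q_\pm+(P_\pm fQ_\pm)^\dagger$ into the three operators $A$. Then (12) applies to $A_0$, and to $A_z$ with $\alpha+\alpha'=3$. For $A_+$ take

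$$B=\sqrt2\big[((f-f_+)Q_++d)I_{+0}+(f-f_-)Q_-I_{0-}\big],$$

$$B'=\sqrt2\big[P_+fQ_+I_{0+}+(P_-fQ_--d)I_{-0}\big],$$

which gives $\alpha+\alpha'=6+4\sqrt2<12$.

Now $d\Gamma(fF_+)=d\Gamma(A_+)+\bar fS_+$, and (2) gives $\frac\kappa2(3^2+12^2)<\frac45\gamma$. Thus the negative part of (11) can be absorbed. There is a constant $t_0$ such that, on $\mathcal M$,

$$G_t\equiv G+\frac tNS_-S_+\ \ge\ \tfrac15d\Gamma(k)+\frac{t-t_0}NS_-S_+-C .\tag{13}$$

**(iii) The total spin controls the component $\sigma=0$.** This is needed because $k_0$ has no uniform gap. Write $S_+=\sqrt2(J_1+J_2)$, with $J_1=d\Gamma(I_{+0})$ and $J_2=d\Gamma(I_{0-})$. On bosonic states, exchanging two spins is the same as exchanging the two positions, an operation denoted by $\Pi_{il}$. Therefore

$$J_1^\dagger J_1=N_0+N_0N_+-\Delta,\qquad \Delta=\sum_{i\ne l}I_{00}^iI_{++}^l(1-\Pi_{il})\ge0,$$

and similarly $J_2^\dagger J_2\le N_-+N_-N_0$.

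For any normalized orbital $v$, put $Q_v=1-|v\rangle\langle v|$. The projector $(1-\Pi_{il})/2$ annihilates $v\otimes v$, so $1-\Pi_{il}\le2(Q_v^i+Q_v^l)$. Both $J_a^\dagger J_a$ are at most $N(N_0+1)$, whence

$$\|J_1\Psi\|^2-\|J_2\Psi\|^2\le\|S_+\Psi\|\sqrt{2N(\langle N_0\rangle+1)}.$$

Using $N_+-N_-=S$, we obtain for normalized $\Psi\in\mathcal M$

$$(S+1)\langle N_0\rangle\le N+2N\big\langle d\Gamma(Q_v(I_{++}+I_{00}))\big\rangle+\|S_+\Psi\|\sqrt{2N(\langle N_0\rangle+1)} .\tag{14}$$

**(iv) It suffices to treat boundedly many excitations [9].** Let $\mathcal N$ be a number operator, and let $O=O_0+\mathcal V$, where $O_0\ge0$ commutes with $\mathcal N$. Suppose that $\mathcal V$ changes $\mathcal N$ by at most 2, and that

$$\pm\mathcal V\le C(\mathcal N+1),\qquad O\ge\mathcal N/C-C.$$

Choose Lipschitz functions $y_1,y_2$ of $\mathcal N/K$ with $y_1^2+y_2^2=1$, such that $y_1=1$ for $\mathcal N\le K/2$ and $y_1=0$ for $\mathcal N\ge K$. Then $O-\sum y_aOy_a=\frac12\sum[y_a,[y_a,\mathcal V]]$ has norm at most $C/K$.

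Let $O^K$ be the compression of $O$ to $\mathcal N\le K$, and let $\ell_j$ denote the $j$-th eigenvalue. The min-max principle gives

$$\min\{\ell_j(O^K),\,K/C-C\}-C/K\le\ell_j(O)\le\ell_j(O^K).\tag{15}$$

Consequently, if a sequence of such operators and a limit operator obey the hypotheses uniformly, and the compressions differ by $o(1)$ in norm for each $K$, then the eigenvalues converge.

We now take a sequence $N\to\infty$ along which $s\to s_*$ and the parity of $N-S$ is fixed. We also require each of $S$ and $N-S$ to be either constant or divergent.

Consider first $s_*>0$. Constants may now depend on $s_*$ and $t$. Call an atom excited if it is in neither $u_+|+\rangle$ nor $u_-|-\rangle$. Let $\mathcal N=\mathcal N_++N_0+\mathcal N_-$ count the excited atoms by component. In $\mathcal M$, the two condensate occupations are

$$(N\pm S)/2-\mathcal N_\pm-N_0/2 .\tag{16}$$

Deleting the condensed atoms thus identifies $\mathcal M$ with the part of the Fock space over $u_+^\perp\oplus L^2\oplus u_-^\perp$ on which (16) are nonnegative integers. The rotations (10) identify this Fock space with the one at $s_*$. For $\mathcal N\le K$ and large $N$, the only constraints are

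$$N_0\equiv N-S\pmod2,\qquad N_0+2\mathcal N_-\le N-S,\tag{17}$$

and the second matters only if $N-S$ is constant.

For $t\ge t_0+1$, Eqs. (13) and (14) with $v=u_+$ give $G_t\ge\mathcal N/C-C$. The upper bound on $\pm\mathcal V$ in (iv) follows from (12) and the bounds on $J_a^\dagger J_a$.

None of $A_0$, $A_z$, $fF_+$ has a matrix element between condensate modes. On $\mathcal N\le K$, the terms with two excitation operators are bounded independently of $N$. By (16), each condensate operator divided by $\sqrt N$ tends to $\sqrt{p_\pm}$. Write the annihilators of excitations as $b_\sigma=(X_\sigma+iY_\sigma)/\sqrt2$, with arguments projected onto the excitation space. In norm on $\mathcal N\le K$, uniformly in $f$,

$$N^{-1/2}d\Gamma(A_{0,z})\to\sqrt2\,[X_+(f\psi_+)\pm X_-(f\psi_-)],$$

$$N^{-1/2}d\Gamma(fF_+)\to T(f)=\sqrt2\,[b_0(f\psi_+)+b_0^\dagger(f\psi_-)]=X_0(f\chi_+)+iY_0(f\chi_-).$$

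The term $d\Gamma(k)$ converges by (10). So the compressions of $G_t$ converge to those of $\mathbb H_t=\mathbb H+tT(1)^\dagger T(1)$, where, at $s_*$,

$$\mathbb H=d\Gamma(k)+\zeta+\int[X_+(f\psi_+)+X_-(f\psi_-)]^2d\mu_0+\int\Big\{[X_+(f\psi_+)-X_-(f\psi_-)]^2+\tfrac12T(f)^\dagger T(f)\Big\}d\mu_2 .\tag{18}$$

Taking both parities with $N-S\to\infty$, we see that (13) and the bound $\mathbb H_t\ge\mathcal N/C-C$ pass to the limit on the whole Fock space. By (iv), $\ell_j(G_t)$ tends to the $j$-th eigenvalue of $\mathbb H_t$ under the constraints (17).

Testing $\mathbb H_t\ge\mathcal N/C-C$ on large coherent states shows that the classical quadratic form of $\mathbb H_t$ is bounded below by a positive constant. Its pairing kernel is Hilbert–Schmidt. Under these two conditions, a unitary Bogoliubov transformation turns a quadratic Hamiltonian into its ground energy plus independent oscillators of positive frequency [9,13]. The spectrum is discrete here, because $h$ has compact resolvent.

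The $\pm$ components of (18) have the classical form $\frac12X(k_e+2W)X+\frac12Yk_eY$, which gives (5). The $0$ component has the form $\frac12XL_+X+\frac12YL_-Y$. Since $k_0\psi_\pm=\mp(w_2*m-\beta)\psi_\pm$ and $\chi_+\chi_-=m$, we find

$$L_\pm\chi_\mp=\beta\chi_\pm,\qquad[\mathbb H,T(1)]=-\beta T(1),\qquad[T(1),T(1)^\dagger]=2s_* .\tag{19}$$

Thus $T(1)$ annihilates one normal mode, the precession of the total spin, whose frequency in $\mathbb H_t$ is $\beta+2ts_*$. The other modes of the $0$ component have $X\perp\chi_+$ and $Y\perp\chi_-$. They do not depend on $t$ and are given by (6). We define $e_B(s_*)$ as the lowest eigenvalue of $\mathbb H$ on $\ker T(1)$.

By (13), $G_t\ge2(t-t_0)s-C$ on $\mathcal M\ominus\mathcal H$, with $C$ independent of $t$. The same holds for $\mathbb H_t$ on the complement of $\ker T(1)$. For large fixed $t$, the first $j$ levels therefore belong to $\mathcal H$ and to $\ker T(1)$, respectively.

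The Bogoliubov transformation preserves $(-1)^{N_0}$, so the first condition in (17) becomes (8). If $N-S$ is constant, then $\psi_-=0$, and $\mathbb H$ conserves $N_0$ and $\mathcal N_-$. The second condition in (17) then becomes the last rule of the theorem. This completes the case $s_*>0$.

Consider next $s_*=0$. Now $\langle N_0\rangle$ can diverge, and the expansion (18) is unavailable. We first reduce the problem to a rotation-invariant one. Let $P=1-Q=|u\rangle\langle u|$, $\mathcal N=d\Gamma(Q)$ and $g=f-\langle u,fu\rangle$, and let $k^0$ be $k$ at $s=0$. Define

$$G^0=d\Gamma(k^0)+\zeta(0)+\frac1{2N}\int d\Gamma(g)^2d\mu_0+\frac1{2N}\int\sum_{\alpha=x,y,z}d\Gamma(gF_\alpha)^2d\mu_2 .\tag{20}$$

The estimates of (ii), with $q=Q$ and $d=0$, give $G^0\ge\frac15d\Gamma(k^0)-C$. We claim that

$$\ell_j(G|_{\mathcal H})-\ell_j(G^0|_{\mathcal H})\to0,\tag{21}$$

provided the second term stays bounded, which is shown afterwards.

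Let $R=\mathrm{diag}(R_+,1,R_-)$ with $R_\pm u=u_\pm(s)$, and let $\mathcal R=R^{\otimes N}$. Call a normalized $\Psi\in\mathcal M$ *admissible* if

$$\langle\mathcal N\rangle+s\langle N_0\rangle\le C.$$

By (14), a state in $\mathcal H$ with bounded $G^0$-energy is admissible. If $\Phi\in\mathcal H$ has bounded $G$-energy, then $\mathcal R^\dagger\Phi$ is admissible. This follows from (13), (14) and $RQR^\dagger\le2q+Cs^2I_{00}$.

Let $B$ be a one-body operator with $\|B\|\le Cs$. Suppose the $3\times3$ matrix $PBP$ has norm at most $\delta$ and has entries only in row $0$ or column $0$. Apply (12) to $BQ+QBP$ with $q=Q$, and to $PBP$ with $q=I_{00}$. For admissible $\Psi$ this gives

$$N^{-1}\|d\Gamma(B)\Psi\|^2\le Cs^2+C\delta^2(\langle N_0\rangle+1).\tag{22}$$

For $B=R^\dagger F_+R-F_+$ we have $\delta\le Cs^2$, since $1-\langle u,u_\pm\rangle=O(s^2)$. Hence, if either $\Psi$ or $\mathcal R\Psi$ lies in $\mathcal H$, both satisfy

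$$\|S_+\,\cdot\,\|^2\le Cs^2N.\tag{23}$$

Their squared distances from $\mathcal H$ are then at most $Cs^2N/(S+1)\le Cs$.

For such $\Psi$ we compare $\langle\mathcal R\Psi,G_{t_0}\mathcal R\Psi\rangle$ with $\langle\Psi,G^0\Psi\rangle$ term by term.

- The operators $R^\dagger A_0R-g$, $R^\dagger A_zR-gF_z$ and $R^\dagger A_+R-gF_+$ satisfy the hypotheses of (22) with $\delta\le Cs$. The corresponding squares therefore differ by $O(\sqrt s)$.
- The terms containing $S_+$ vanish in the limit by (23).
- Rewriting the $x,y$ terms of (20) with $F_\pm$ produces an extra term $\langle d\Gamma(g^2F_z)\rangle/N$. It is $O(s+N^{-1/2})$, by (12) applied to $(g^2-\langle u,g^2u\rangle)F_z$.
- The operators $R_\pm^\dagger k_\pm R_\pm-k^0$ have norm $O(s)$ and annihilate $u$, so they lie between $\pm CsQ$.
- The operator $k_0-k^0$ has norm $O(s)$, and its expectation in $u$ is $O(s^2)$. It therefore lies between $\pm C(s^{3/2}+s^{1/2}Q)$, and contributes at most $C(s^{3/2}\langle N_0\rangle+s^{1/2}\langle\mathcal N\rangle)=O(\sqrt s)$.

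So the two energies differ by $o(1)$.

Both $G_{t_0}+C$ and $G^0+C$ are nonnegative on $\mathcal M$ and commute with the projection onto $\mathcal H$. Projecting therefore cannot increase either quadratic form, and by (23) it changes norms by $o(1)$. Map the span of the first $j$ eigenvectors of $G^0|_{\mathcal H}$ by $\mathcal R$, project, and use the min-max principle. Then do the same for $G|_{\mathcal H}$ with $\mathcal R^\dagger$. This proves (21).

The spectrum of $G^0$ is found with the FPC, which we need in operator form. Let $a_\alpha$ annihilate an atom in $u$ with Cartesian spin index $\alpha$, and represent it as $\partial/\partial z_\alpha$. Up to a common constant, the normalized states of $\nu$ such atoms with spin $l$ are

$$\vartheta^\nu_{lM}=\frac{(\mathbf z\cdot\mathbf z)^{(\nu-l)/2}\,\mathcal Y_{lM}(\mathbf z)}{\sqrt{(\nu-l)!!\,(\nu+l+1)!!}},\qquad \nu-l=0,2,4,\dots,$$

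where $\mathcal Y_{lM}$ is a solid harmonic. Identify $\vartheta^\nu_{lM}$ with the spherical harmonic $Y_{lM}(\mathbf n)$. Differentiate, and use that $z_\alpha\mathcal Y_{lM}-(\mathbf z\cdot\mathbf z)\partial_\alpha\mathcal Y_{lM}/(2l+1)$ is harmonic. The result is

$$a_\alpha=n_\alpha^{(+)}\sqrt{\nu-l}+n_\alpha^{(-)}\sqrt{\nu+l+1},\tag{24}$$

where $n_\alpha^{(\pm)}$ is the part of multiplication by $n_\alpha$ that changes $l$ by $\pm1$. Equation (24) is equivalent to the FPC of Ref. [5].

Let $\mathcal F$ be the Fock space over $u^\perp\otimes\mathbb C^3$. We have embedded the $N$-atom space in $L^2(S^2;\mathcal F)$, preserving the action of spin rotations. The range is given by

$$l+\mathcal N\le N,\qquad(-1)^{l+\mathcal N}=(-1)^N .\tag{25}$$

Point (iv) applies to $G^0$ on $\mathcal H$, since $\mathcal N$ commutes with the total spin. On $\mathcal N\le K$, the triangle rule gives $l\le S+K=o(N)$. The first condition in (25) is then automatic for large $N$. By (24), both $a_\alpha/\sqrt N$ and $a_\alpha^\dagger/\sqrt N$ equal $n_\alpha+o(1)$ in norm. With $(F_\alpha)_{\alpha'\alpha''}=-i\epsilon_{\alpha\alpha'\alpha''}$, it follows that

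$$N^{-1/2}d\Gamma(g)=\sqrt2\,\mathbf n\cdot\mathbf X(gu)+o(1),\qquad N^{-1/2}d\Gamma(g\mathbf F)=\sqrt2\,\mathbf n\times\mathbf Y(gu)+o(1).$$

Up to $o(1)$, $G^0$ thus acts at each point $\mathbf n$ as the rotated copy of

$$\mathbb H^0=d\Gamma(k^0)+\zeta(0)+\int X_z(gu)^2d\mu_0+\int[Y_x(gu)^2+Y_y(gu)^2]\,d\mu_2 .\tag{26}$$

It remains to select the total spin, which is done as for a diatomic molecule [14]. Let $U(r)$ represent the rotation $r$ on $\mathcal F$, and let $\Omega$ generate rotations about $z$. By the Peter–Weyl theorem, the functions with total spin $S$ and $S_z=S$ are precisely

$$\Psi(r\mathbf e_z)=\sqrt{2S+1}\sum_{|\Omega|\le S}\overline{D^S_{S\Omega}(r)}\;U(r)\Phi_\Omega .\tag{27}$$

The map $\Psi\mapsto\Phi=\sum\Phi_\Omega$ is unitary onto the part of $\mathcal F$ with $|\Omega|\le S$. It turns the operator just found into $\mathbb H^0$.

The operator $(-1)^l$ is the inversion $\mathbf n\to-\mathbf n$, obtained by replacing $r$ with $r\,r_y(\pi)$. Since $d^S_{\Omega'\Omega}(\pi)=(-1)^{S-\Omega}\delta_{\Omega',-\Omega}$, it acts on $\Phi$ as

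$$(-1)^SU(r_y(\pi))U(r_z(\pi))=(-1)^{S+\mathcal N_y+\mathcal N_z},$$

where $\mathcal N_\alpha$ counts the excitations with Cartesian index $\alpha$. The second condition in (25) is therefore

$$\mathcal N_x\equiv N-S\pmod2 .\tag{28}$$

As before, the lower bound on $G^0$ passes to $\mathbb H^0$, and (iv) applies. Hence $\ell_j(G^0|_{\mathcal H})$ tends to the $j$-th eigenvalue of $\mathbb H^0$ subject to (28) and $|\Omega|\le S$. The latter condition disappears if $S\to\infty$.

The squared frequencies of (26) are the eigenvalues of $k^0(k^0+2Quw_aQ_u)$, where $uw_aQ_u$ abbreviates the kernel $uw_au$ followed on the right by $Q$. The value $a=0$ occurs once and $a=2$ occurs twice. These are (5) and (6) at $s=0$. The diagonalization preserves $\Omega$ and $(-1)^{\mathcal N_x}$, so (28) becomes (8). We define $e_B(0)$ as the ground energy of $\mathbb H^0$. Together with (21), this completes the case $s_*=0$.

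Uniformity follows from the two cases. For a fixed parity, let $\Lambda_j(s)=e_B(s)+\omega_j(s)$, computed with (8) alone. We have shown that $E_j-Ne(s)\to\Lambda_j(s_*)$ along *every* sequence with $s\to s_*$ and $S,N-S\to\infty$.

Given $s_n\to s_*$, choose $(N,S)$ with $S,N-S\ge n$ and $|S/N-s_n|\le1/n$, such that $E_j-Ne(S/N)$ lies within $1/n$ of $\Lambda_j(s_n)$. It follows that $\Lambda_j(s_n)\to\Lambda_j(s_*)$. Thus $\Lambda_j$, and in particular $e_B$, is continuous on $[0,1]$.

The first $j$ levels at $s=0$ and $s=1$ contain boundedly many quanta. The two end conditions therefore do not affect them once $S$ and $N-S$ are at least some $S_j$. Any sequence violating the uniformity of (7) would now have a subsequence of one of the types treated above, which is impossible. The theorem is proved. ∎

As an application, consider the FEB. For even $N-S$, the lowest level is the ground band $Ne(s)+e_B(s)+o(1)$. For odd $N-S$ with $S\ge1$, it contains one odd quantum. Since $e'$ is Lipschitz,

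$$E_1(N,S)-\tfrac12\big[E_1(N,S-1)+E_1(N,S+1)\big]=\eta_1(s)+o(1)\tag{29}$$

uniformly over these $S$. The function $\eta_1$ is continuous and positive, so this odd–even staggering stays of order one across the whole band.

The members with even $N-S$ contain one even quantum. A single spin wave is forbidden at $S=0$, because it has $|\Omega|=1$. At $S=N$, both odd quanta and $-$ quanta are forbidden. This recovers the range $1\le S\le N-1$ found in Ref. [5].

The singlet sector of an odd number of atoms lies outside that range. It requires $\Omega=0$ and odd $\mathcal N_x$. Spin waves in a single spatial mode form $\Omega=0$ states only as powers of $b_x^{\dagger2}+b_y^{\dagger2}$, and these have even $\mathcal N_x$. The lowest allowed state is therefore $b^\dagger_{x1}b^\dagger_{y2}-b^\dagger_{y1}b^\dagger_{x2}$, built from the two lowest modes, and

$$E_1(N,0)=Ne(0)+e_B(0)+\eta_1(0)+\eta_2(0)+o(1)\qquad(N\text{ odd}).\tag{30}$$

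As a formal check, put $V=r^2/2$ and $w_a=Nc_a\delta$, and expand to first order in the couplings. Apart from the center-of-mass mode, (5) and (6) both give the dipole frequency $1-N(c_0-c_2)/[2(2\pi)^{3/2}]$. The equations of Ref. [5] give the same value for large $N$.

Beyond first order the two descriptions differ. Let $0<s<1$, and let $w_2$ be integrable with nonzero integral. Then $\theta>0$. Otherwise (4) would make $w_2*m$ constant, hence zero, although its integral is $s\int w_2\ne0$.

In the trial states of Ref. [5], $N-1$ atoms share an orbital $v$ and have spin $S$ or $S\pm1$. The interactions of the remaining atom are $O(1)$, so the energy is at least $(N-1)\mathcal E_s(v,v)-C$. By (9), it exceeds any fixed true level by at least

$$N(\gamma-2\kappa)(1-s)\sin^2(\theta/2)-C .\tag{31}$$

The permutation labels $\{N\}$ and $\{N-1,1\}$, nearly exact for $N=3,4$ [5], also fail in this regime. The average spatial transposition is

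$$Z=\frac{\sum_{i\ne l}\Pi_{il}}{N(N-1)}=\frac{\sum_{\sigma\tau}d\Gamma(I_{\sigma\tau})d\Gamma(I_{\tau\sigma})-3N}{N(N-1)} .$$

By (16), it equals $1-2p_+p_-\sin^2\theta+o(1)$ on states with boundedly many excitations. Since $\|Z\|\le1$ and low-lying eigenstates have bounded $\langle\mathcal N\rangle$, the same holds on those eigenstates. But $Z=1-o(1)$ on Young diagrams whose first row has length $N-o(N)$. The total weight of such diagrams therefore tends to zero.

In summary, Eqs. (3)–(8) give every fixed level of a trapped spin-1 gas at every total spin, with the correct multiplicity and a uniformly vanishing error. They extend the theory of the first excited band to all low-lying bands, and correct it at leading order when the spin is macroscopic. The proof concerns bounded interactions in the mean-field limit and gives no convergence rate. It does not cover the zero-range limit or ferromagnetic couplings beyond (2).
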